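\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.18in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cir}{\mathrm{circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\introheading}[1]{\par\medskip\noindent\textbf{#1.}\par\smallskip}

\title[A short proof of the band circular law]
{The circular law for non-Hermitian random band matrices:
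a short proof for continuous and discrete entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Han's circular laws for periodic non-Hermitian
random band matrices, including convergence of the normalized logarithmic
determinant at every fixed spectral parameter. For entries with a bounded
density, the bandwidth $W$ may diverge arbitrarily slowly and two moments
suffice. Like the recent proof of Han and Song, ours starts from the fact
that the second moment of the shifted determinant is a permanent. We then
interpolate between the determinant and its regularization in a single
martingale inequality. This replaces their fourth-moment expansion, their
Paley--Zygmund argument and their approximation of the entry law. We also
treat the full-block model with real subgaussian, possibly discrete, entries
and $W\gg\log N$, which their theorem does not cover. Neither case uses
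transfer operators or a previously known circular law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an $N\times N$ matrix $X$, write $\mu_X=N^{-1}\sum_j\delta_{\lambda_j(X)}$
for the empirical spectral distribution (ESD). The circular law says that
$\mu_X$ approaches the uniform measure $\mu_\cir$ on the unit disk when the
entries are iid, centered and of variance $1/N$. After the work of Ginibre
\cite{Gin65}, Girko \cite{Gir85} and Bai \cite{Bai97}, it was proved in this
generality by Tao and Vu \cite{TV10}; the survey \cite{BC12} gives the
history. For band matrices, whose rows carry about $W$ significant entries,
Han \cite{Han26} proved that $W\to\infty$ is enough if the entries have a
bounded density and three moments. He also treated discrete entries in a
block model with $W\gg\log N$. Our purpose is to give a simpler proof of all
four main theorems of \cite{Han26}.

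\introheading{The periodic models}
In the scalar models, the variance of the $(i,j)$ entry depends on $j-i$
modulo $N$ and is spread over a window of width about $W$. In the full-block
model, the matrix is cyclic block tridiagonal with iid $W\times W$ blocks. In
each case the matrix of variances $S$ is doubly stochastic and its largest
entry tends to zero. For entries with a bounded density, nothing else about
the geometry will be used.

\introheading{The obstruction at small singular values}
The ESD is determined by $N^{-1}\log|D|$, where $D=\det(X-zI)$. The
regularized determinant
\[
 Z_\eta=\det\bigl((X-zI)^*(X-zI)+\eta^2I\bigr)\ge|D|^2
\]
is easy to handle for fixed $\eta>0$. The difficulty is to let $\eta\to0$,
since a few very small singular values could make $|D|^2$ much smaller than
$Z_\eta$. The available bounds on the least singular value of a band matrix
deteriorate exponentially in $N/W$.

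\introheading{Earlier proofs}
Arguments based on those bounds need $W$ to be a power of $N$; see
\cite{JJLO21,Tik23} and the account in \cite[Section~1]{Han26}. To reach all
diverging bandwidths, \cite{Han26} writes $D$ through exterior powers of
transfer matrices. Their growth rate is identified on a short ring, by a
circular law for large bandwidth, and is then carried to the long ring.

The closest work to ours, and the simplest earlier proof that we know, is
that of Han and Song \cite{HS26}. They prove the circular law for all doubly
stochastic profiles with vanishing largest entry, starting from the identity
$\E|D|^2=\per(S+|z|^2I)$. Their proof has the following steps.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item The entry law is replaced by bounded smoothed laws whose mixed third
moments vanish.
\item For these laws, $\E|D|^4$ is bounded by counting alternating cycles in
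pairs of weighted matchings.
\item The Paley--Zygmund inequality is combined with exponential
concentration of $\log|D|$.
\item A row replacement argument returns to the original law.
\item The permanent is bounded below by Gurvits' inequality.
\item It is bounded above using a Gaussian matrix with the same profile,
Gaussian concentration and a count of tree pairings.
\end{enumerate}
Their hypothesis on the entries excludes atoms. For the discrete theorem we
know of no proof other than the one in \cite{Han26}.

\introheading{Main results}
The results below are known, and our contribution is their proof.
\begin{enumerate}[leftmargin=2.1em]
\item Theorem~\ref{thm:density} concerns doubly stochastic profiles and
entries with a bounded density. It contains Theorems~2.2, 2.5 and 2.10 and
Corollary~2.4 of \cite{Han26}, with two moments in place of three. We keep
step~(v) above. Steps (i)--(iv) are replaced by one inequality,
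Proposition~\ref{prop:interpolation}, and step~(vi) by a Gaussian integral
that is estimated in a few lines.
\item Theorem~\ref{thm:discrete} is the discrete full-block theorem,
\cite[Theorem~2.8]{Han26}. The only random matrix results used in its proof
are two standard bounds on the least singular value of a \emph{dense} iid
matrix.
\end{enumerate}
The paper \cite{HS26} goes further in other directions, including a weaker
regularity condition, general profiles and almost sure convergence. We do not
pursue these.

\introheading{Idea of the proof}
For small $\eta$, the means of $|D|^2$ and $Z_\eta$ have nearly the same
exponential rate. When one row is resampled, $Z_\eta$ changes by a factor
$1+o(1)$, because it is a nondegenerate quadratic form in many small
variables. In contrast, $\log|D|^2$ changes by $O(1)$. We therefore give the
determinant only a small weight $\theta$, and write
\[
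 |D|^2\le|D|^{2\theta}Z_\eta^{1-\theta}.
\]
Integrating the right side one row at a time gives
\[
 \log\E|D|^2\le\theta\,\E\log|D|^2+(1-\theta)\log\E Z_\eta+C\theta^2N+o(N).
\]
The unknown quantity has coefficient $\theta$, while the error is of order
$\theta^2$. Letting $\eta\to0$ and then $\theta\to0$ gives the lower bound on
$\E\log|D|^2$. The upper bound is Jensen's inequality.

For discrete entries $\E\log|D|$ may be $-\infty$. There we follow the
conditional mean of $|D|^2$ as the block rows are revealed. Each step is a
dense $W\times W$ problem and usually loses only a factor $e^{o(W)}$. A row
operation shows that the rare exceptional steps cannot lose too much.

\introheading{Sources of the ideas}
The use of $\per(S+|z|^2I)$ for this problem, its lower bound through the
Schrijver--Gurvits inequality \cite{Sch98,Gur11}, and the one-row small-ball
control of $\log|D|$ all appear in \cite{HS26}. The link between random
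determinants and permanents goes back to Godsil and Gutman \cite{GG81}.
Friedland, Rider and Zeitouni \cite{FRZ04} compared a regularized determinant
with its mean in the dense case. Writing a permanent as a Gaussian moment is
classical; see \cite{DW26} for a recent use. In the discrete case we take two
ideas from \cite{Han26}: unrevealed block rows can produce any prescribed
minor, and rare local failures should be averaged rather than excluded.
Lemma~\ref{lem:dense} combines the choice of a submatrix of maximal volume
(see \cite{GTZ97}) with the usual strategy of pairing a least singular value
bound with a count of small singular values \cite{Bai97,TV08}. We have not
seen Proposition~\ref{prop:interpolation} elsewhere.

\introheading{Organization}
Section~\ref{sec:models} contains the statements, and
Section~\ref{sec:common} the estimates shared by both proofs. Part~1 proves
Theorem~\ref{thm:density}. Part~2, which is independent of Part~1, proves
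Theorem~\ref{thm:discrete}.

\section{Models and main results}\label{sec:models}

Fix a real or complex random variable $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$,
and let the $\xi_{ij}$ be independent copies of it. We study
\begin{equation}\label{eq:model}
 X_N=(\sqrt{s_{ij}}\,\xi_{ij})_{i,j\le N},\qquad
 S=(s_{ij})\text{ doubly stochastic},\qquad
 \eps:=\max_{i,j}s_{ij}\longrightarrow0 .
\end{equation}
Here $S$ depends on $N$, and $N\to\infty$. The logarithmic potential of
$\mu_\cir$ is
\[
 U_\cir(z)=\tfrac12\Phi(|z|^2),\qquad
 \Phi(r):=\begin{cases}r-1,&0\le r\le1,\\ \log r,&r>1.\end{cases}
\]

\subsection{Entries with bounded density}

\begin{assumption}\label{ass}
There is $L<\infty$ such that $\Pp\{|\xi-w|\le t\}\le Lt$ for all $w\in\C$
and $t>0$.
\end{assumption}

Each of the three alternatives in \cite[Assumption~2.1]{Han26} implies this.
Let $L_0$ be the density bound there. If $\xi$ is real, or if some
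$\Re(e^{-\mathrm i\alpha}\xi)$ has conditional density at most $L_0$ given
the orthogonal coordinate, take $L=2L_0$. If $\xi$ has a planar density, use
$\min\{1,\pi L_0t^2\}\le\sqrt{\pi L_0}\,t$.

\begin{theorem}[Entries with bounded density]\label{thm:density}
Let $X_N$ be as in \eqref{eq:model}, and let Assumption~\ref{ass} hold. Then
$\mu_{X_N}\Rightarrow\mu_\cir$ in probability. Moreover, for every fixed
$z\in\C$,
\begin{equation}\label{eq:goal}
 \frac1N\log|\det(X_N-zI)|\longrightarrow U_\cir(z)
\end{equation}
in $L^1$, and hence in probability.
\end{theorem}

\subsection{Scalar bands and profiles without compact support}

Read indices modulo $N$, and let $s_{i,i+k}=q_k$ for integers
$k\in[-N/2,N/2)$, where $q_k\ge0$ and $\sum_kq_k=1$. Such a profile is doubly
stochastic.

\begin{corollary}\label{cor:scalar}
Under Assumption~\ref{ass}, the conclusions of Theorem~\ref{thm:density} hold
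in each of the following cases, for any $W=W_N\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item \textup{(Indicator bands.)} $2W+1\le N$, $q_k=0$ for $|k|>W$, and
$c_0\le(2W+1)q_k\le C_0$ for $|k|\le W$.
\item \textup{(Tapered bands.)} $2W+1\le N$ and $q_k\propto f(k/(W+1))$,
where $f$ vanishes outside $(-1,1)$ and $c(1-|x|)^\kappa\le f(x)\le C$
inside.
\item \textup{(Noncompact profiles.)} $q_k\propto f(k/W)$, where $f\ge0$ is
bounded and $\inf_{[-1,1]}f>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\eps=O(1/W)$ in (a) and (b), and $\eps=O(1/\min\{W,N\})$ in (c).
\end{proof}

Cases (a) and (b) give Theorem~2.2 and Corollary~2.4 of \cite{Han26}. Case
(c) gives Theorem~2.5 there, in which $\xi$ is complex Gaussian and $f$ is
continuous, positive and of finite total variation.

\subsection{The cyclic full-block model}

Let $N=mW$ with $m\ge4$, and read block indices modulo $m$. The $k$th block
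row of $X_N$ has the $W\times W$ blocks $C_k,A_k,B_k$ in block columns
$k-1,k,k+1$, and zeros elsewhere. The entries of all these blocks are
independent copies of $\xi/\sqrt{3W}$. This is \eqref{eq:model} with
$\eps=1/(3W)$. Under Assumption~\ref{ass}, Theorem~\ref{thm:density}
therefore applies whenever $W\to\infty$, which gives
\cite[Theorem~2.10]{Han26}. Without that assumption we have the following.

\begin{theorem}[Subgaussian entries, atoms allowed]\label{thm:discrete}
Let $X_N$ be the cyclic full-block matrix. Suppose that $\xi$ is real and
subgaussian and that $W/\log N\to\infty$. Then $\mu_{X_N}\Rightarrow\mu_\cir$
in probability, and \eqref{eq:goal} holds in probability for every fixed
$z\in\C$. Taking $z=0$ shows that $\Pp\{\det X_N=0\}\to0$.
\end{theorem}

\section{The second-moment input and the regularized determinant}
\label{sec:common}

This section uses only \eqref{eq:model}, with $N$ so large that $\eps<1$.
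From now on $z$ is fixed and
\[
 r=|z|^2,\qquad Y=X_N-zI,\qquad D=\det Y,\qquad V=S+rI .
\]
For a square matrix $T$ and $\eta>0$, put
$Z_\eta(T)=\det(T^*T+\eta^2I)\ge|\det T|^2$. We abbreviate $Z_\eta(Y)$ to
$Z_\eta$. Submatrices are written $Y_{I,J}$. Constants $c,C>0$ may change
from line to line and depend only on $z$ and the law of $\xi$.

\subsection{Mean values}

The rows of $Y$ are independent, and
$\E Y_{ij}\overline{Y_{il}}=V_{ij}\1_{\{j=l\}}$. Hence, for $I\subset[N]$,
the products $\prod_{i\in I}Y_{i\pi(i)}$ given by distinct injections
$\pi:I\to[N]$ are orthogonal in $L^2$. It follows that for any complex
numbers $d_J$,
\begin{equation}\label{eq:orth}
 \E\Bigl|\sum_{|J|=|I|}d_J\det Y_{I,J}\Bigr|^2
 =\sum_{|J|=|I|}|d_J|^2\per V_{I,J}.
\end{equation}
In particular, $\E|D|^2=\per V$. We will use Schrijver's inequality
\cite{Sch98} (see also \cite[(1)]{Gur11}): every doubly stochastic matrix
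$\Gamma$ satisfies
\begin{equation}\label{eq:schrijver}
 \per\bigl(\Gamma_{ij}(1-\Gamma_{ij})\bigr)_{i,j}\ge\prod_{i,j}(1-\Gamma_{ij}).
\end{equation}

\begin{proposition}[The two means]\label{prop:means}
We have $\E|D|^2>0$, and for every fixed $\eta>0$,
\[
 \liminf_N\frac1N\log\E|D|^2\ge\Phi(r),\qquad
 \limsup_N\frac1N\log\E Z_\eta\le\Phi(r)+2\eta .
\]
Consequently $N^{-1}\log\E|D|^2\to\Phi(r)$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} If $r\ge1$, use $\per V\ge r^N$. If $r<1$, take
$\Gamma=rI+(1-r)S$ in \eqref{eq:schrijver}. Then
$1-\Gamma_{ii}=(1-r)(1-s_{ii})$, and
$\Gamma_{ij}(1-\Gamma_{ij})\le(1-r)V_{ij}$ for all $i,j$. After cancelling
$(1-r)^N$ we obtain
\[
 \per V\ge\prod_i(1-s_{ii})\prod_{i\ne j}\bigl(1-(1-r)s_{ij}\bigr)
 \ge\exp\Bigl(-N\,\frac{\eps+1-r}{1-\eps}\Bigr),
\]
since $1-x\ge e^{-x/(1-\eps)}$ for $0\le x\le\eps$.

\emph{Upper bound.} Let $S=U_1\Sigma U_2^*$ be a singular value
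decomposition. The singular values satisfy $\sigma_k\le1$, because $S$ is
doubly stochastic, and $\sum_k\sigma_k\le\sqrt N\|S\|_\HS\le N\sqrt\eps$.
Take a standard complex Gaussian vector $g\in\C^N$, and set
$\varphi=U_1\Sigma^{1/2}g$ and $\psi=U_2\Sigma^{1/2}g$. Then
$\E\varphi_i\bar\psi_j=s_{ij}$. By Wick's formula,
$\E\prod_{i\in I}\varphi_i\prod_{j\in J}\bar\psi_j$ equals $\per S_{I,J}$ if
$|I|=|J|$, and vanishes otherwise. We claim that
\begin{equation}\label{eq:wick}
 \E Z_\eta=\sum_{|I|=|J|}\eta^{2(N-|I|)}\per V_{I,J}
 =\E\prod_{i=1}^N\bigl(r+(\eta+\varphi_i)(\eta+\bar\psi_i)\bigr).
\end{equation}
The first equality follows from the Cauchy--Binet formula and
\eqref{eq:orth}. For the second, write
$\per V_{I,J}=\sum_{F\subset I\cap J}r^{|F|}\per S_{I\setminus F,J\setminus F}$
and expand the product, with $F$ the set of factors in which $r$ is chosen.

Fix $0<t<1$. We use $|\eta+w|^2\le(1+\eta)(\eta+|w|^2)$ and
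$x\le t^{-1}e^{tx-1}$. These show that the $i$th factor in \eqref{eq:wick}
has modulus at most
\[
 (1+\eta)\,t^{-1}
 \exp\bigl\{t(r+\eta)-1+\tfrac t2(|\varphi_i|^2+|\psi_i|^2)\bigr\}.
\]
Now $\|\varphi\|^2=\|\psi\|^2=\sum_k\sigma_k|g_k|^2$, and
\[
 \E e^{t\sum_k\sigma_k|g_k|^2}=\prod_k(1-t\sigma_k)^{-1}
 \le e^{N\sqrt\eps/(1-t)}=e^{o(N)} .
\]
Therefore
\[
 \limsup_N\frac1N\log\E Z_\eta
 \le\eta+\inf_{0<t<1}\{t(r+\eta)-1-\log t\}=\eta+\Phi(r+\eta).
\]
This proves the upper bound, as $\Phi$ is $1$-Lipschitz. The last assertion
follows from $|D|^2\le Z_\eta$ by letting $\eta\to0$.
\end{proof}

\subsection{Dependence on one row}

\begin{lemma}[Row formula]\label{lem:row}
Let $T$ be a square matrix with independent square-integrable rows
$t_1,\dots,t_n$, and let $\E_i$ denote integration over $t_i$ alone. Let
$T_{(i)}$ be $T$ without row $i$, and put
$H_i=\eta^2(T_{(i)}^*T_{(i)}+\eta^2I)^{-1}$, so that $0\le H_i\le I$. Then
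\begin{equation}\label{eq:diag}
 \bigl[(TT^*+\eta^2I)^{-1}\bigr]_{ii}=(\eta^2+t_iH_it_i^*)^{-1}.
\end{equation}
Moreover, there are matrices $0\le\bar H_i\le I$, depending only on
$t_1,\dots,t_{i-1}$, such that
\begin{equation}\label{eq:ratio}
 v_i:=\frac{\E[Z_\eta(T)\mid t_1,\dots,t_i]}{\E[Z_\eta(T)\mid t_1,\dots,t_{i-1}]}
 \quad\text{satisfies}\quad
 |v_i-1|\le\eta^{-2}\bigl|t_i\bar H_it_i^*-\E_it_i\bar H_it_i^*\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Since $T^*T=T_{(i)}^*T_{(i)}+t_i^*t_i$, the rank-one determinant formula
gives
\[
 Z_\eta(T)=c_i\,(\eta^2+t_iH_it_i^*),\qquad
 c_i=\det(T_{(i)}T_{(i)}^*+\eta^2I_{n-1}).
\]
Cramer's rule yields \eqref{eq:diag}. Neither $c_i$ nor $H_i$ involves $t_i$.
Let $\bar H_i$ be the $c_i$-weighted average of $H_i$ over
$t_{i+1},\dots,t_n$. Then
$v_i=(\eta^2+t_i\bar H_it_i^*)/(\eta^2+\E_it_i\bar H_it_i^*)$, which gives
\eqref{eq:ratio}.
\end{proof}

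\subsection{From logarithmic determinants to eigenvalues}

The following step is standard.

\begin{lemma}\label{lem:esd}
If \eqref{eq:goal} holds in probability for every $z$, then
$\mu_{X_N}\Rightarrow\mu_\cir$ in probability.
\end{lemma}

\begin{proof}
Let $U_N(z)=\int\log|z-\lambda|\,d\mu_{X_N}(\lambda)$ be the left side of
\eqref{eq:goal}, and let $K$ be a disk. We have
$\int_K\log^2|z-\lambda|\,d^2z\le C_K(1+|\lambda|^2)$ and
$\E\int|\lambda|^2d\mu_{X_N}\le N^{-1}\E\|X_N\|_\HS^2=1$. Thus $U_N$ is
bounded in $L^2(\Omega\times K)$. It converges to $U_\cir$ in measure on this
space, hence in $L^1$. Finally,
$\int f\,d\mu_{X_N}=(2\pi)^{-1}\int U_N\Delta f\,d^2z$ for
$f\in C_c^\infty(\C)$, and the same identity links $\mu_\cir$ and $U_\cir$.
This suffices because $\mu_\cir$ is a probability measure.
\end{proof}

\part{Doubly stochastic profiles with bounded-density entries}

\section{Row estimates and the interpolation inequality}

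\subsection{Two estimates for a single row}

For a real random variable $\zeta$, let
$\mathcal Q(\zeta,\lambda)=\sup_x\Pp\{x\le\zeta\le x+\lambda\}$. We recall
the Kolmogorov--Rogozin inequality \cite{Rog61,Ess68}. For independent real
$\zeta_j$ and $0<\lambda_j\le\lambda$, and with an absolute constant $C$,
\begin{equation}\label{eq:KR}
 \mathcal Q\Bigl(\sum_j\zeta_j,\lambda\Bigr)
 \le C\lambda\Bigl(\sum_j\lambda_j^2
 \bigl(1-\mathcal Q(\zeta_j,\lambda_j)\bigr)\Bigr)^{-1/2}.
\end{equation}

\begin{lemma}[Logarithm of an affine form]\label{lem:affine}
Let Assumption~\ref{ass} hold, and let $\xi_1,\dots,\xi_n$ be independent
copies of $\xi$. For $(a,b)\in\C^n\times\C$ nonzero, put
$\Lambda=\log|\sum_ja_j\xi_j+b|^2$. Then, uniformly in $n,a,b$,
\[
 \E\Lambda\ge\log(\|a\|^2+|b|^2)-C,\qquad
 \E e^{\theta(\Lambda-\E\Lambda)}\le e^{C\theta^2}\quad(0\le\theta\le1).
\]
\end{lemma}

\begin{proof}
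Write $a\cdot\xi=\sum_ja_j\xi_j$, discarding zero coefficients. We first show
that
\begin{equation}\label{eq:levy}
 \Pp\{|a\cdot\xi-w|\le t\}\le C\sqrt{t/\|a\|}\qquad(a\ne0,\ w\in\C,\ t>0).
\end{equation}
We may assume $\|a\|=1$ and $t\le1$. Let $\alpha=\max_j|a_j|$. Conditioning
on all variables but one bounds the probability by $Lt/\alpha$, which is
enough if $\alpha\ge\sqrt t$. Otherwise put $\lambda_j=|a_j|/(2L)$. The
variable $a_j\xi_j$ lies in a given square of side $\lambda_j$ with
probability at most $1/2$. Hence its real part or its imaginary part has
$\mathcal Q(\cdot,\lambda_j)\le3/4$. One of these two choices works for a set
of indices with $\sum|a_j|^2\ge1/2$. Apply \eqref{eq:KR} to that part of
$a\cdot\xi$, with $\lambda=2t+\alpha/(2L)$. The resulting bound is
$C(t+\alpha)\le2C\sqrt t$, and \eqref{eq:levy} follows.

Now normalize $\|a\|^2+|b|^2=1$, so that $\E e^\Lambda=1$. For $t\le1/4$,
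\[
 \Pp\{|a\cdot\xi+b|\le t\}\le Ct^{1/4}.
\]
Indeed, this follows from \eqref{eq:levy} if $\|a\|\ge\sqrt t$. If
$\|a\|<\sqrt t$, then $|b|>3/4$, so the event forces $|a\cdot\xi|\ge1/2$, and
Chebyshev's inequality applies. Both tails of $\Lambda$ thus decay
exponentially. Hence $\E\Lambda^2\le C$ and $\E e^{\Lambda-\E\Lambda}\le C$.
To finish, take $x=\Lambda-\E\Lambda$ in the inequality
$e^{\theta x}\le1+\theta x+\theta^2(x^2+e^x)$, valid for $0\le\theta\le1$ and
$x\in\R$.
\end{proof}

\begin{lemma}[Quadratic forms]\label{lem:quad}
There is a sequence $\rho_N\to0$ such that $\E|yHy^*-\E yHy^*|\le\rho_N$ for
every row $y$ of $Y$ and every deterministic matrix $0\le H\le I$.
\end{lemma}

\begin{proof}
Write $y=x-ze_i$, where $x_j=\sqrt{s_{ij}}\,\xi_{ij}$. Then
\[
 yHy^*-\E yHy^*=\sum_{j\ne l}x_jH_{jl}\bar x_l-2\Re\sum_j\bar zx_jH_{ji}
 +\sum_js_{ij}H_{jj}(|\xi_{ij}|^2-1).
\]
Rows and columns of $H$ have norm at most one. So the first term has second
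moment at most $2\sum_{j,l}s_{ij}s_{il}|H_{jl}|^2\le2\eps$, and the second
has second moment at most $4r\eps$. Splitting $|\xi_{ij}|^2$ at a level $K$
bounds the $L^1$ norm of the third by
$K\sqrt\eps+2\E|\xi|^2\1_{\{|\xi|^2>K\}}$. Take $K=\eps^{-1/4}$.
\end{proof}

\subsection{Interpolation and completion of the proof}

Let Assumption~\ref{ass} hold, and put $\ell=\log|D|^2$. This variable is
integrable. Indeed, $D$ is a polynomial in the $\xi_{ij}$ that is affine in
each of them, and it is nonzero because $\E|D|^2>0$. Any such polynomial lies
in $L^2$, so the positive part of its logarithm is integrable. The negative
part is integrable by induction on the number of variables, using the first
bound of Lemma~\ref{lem:affine} with $n=1$.

\begin{proposition}[Interpolation inequality]\label{prop:interpolation}
For $0<\theta<1$ and $\eta>0$, and with $C$ independent of $\theta,\eta,N$,
\[
 \E|D|^2\le\Bigl(e^{C\theta^2}+e^C(\rho_N/\eta^2)^{1-\theta}\Bigr)^N
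 e^{\theta\E\ell}\,(\E Z_\eta)^{1-\theta}.
\]
\end{proposition}

\begin{proof}
Let $\F_i$ be generated by the first $i$ rows of $Y$. Take the ratios $v_i$
of Lemma~\ref{lem:row} for $T=Y$, and set
\[
 u_i=\exp\bigl(\E[\ell\mid\F_i]-\E[\ell\mid\F_{i-1}]\bigr)
 =\exp\E[\ell-\E_i\ell\mid\F_i].
\]
Given the other rows, $D$ is almost surely a nonzero affine form in the
variables of row $i$. Jensen's inequality and Lemma~\ref{lem:affine} give
\[
 \E[u_i^\theta\mid\F_{i-1}]\le e^{C\theta^2},\qquad
 \E[u_i\mid\F_{i-1}]\le e^C .
\]
Lemmas~\ref{lem:row} and~\ref{lem:quad} give
$\E[\,|v_i-1|\mid\F_{i-1}]\le\rho_N/\eta^2$. Since
$v^{1-\theta}\le1+|v-1|^{1-\theta}$ for $v\ge0$, H\"older's inequality yields
\[
 \E[u_i^\theta v_i^{1-\theta}\mid\F_{i-1}]
 \le e^{C\theta^2}+e^{C}(\rho_N/\eta^2)^{1-\theta}.
\]
Thus $\E\prod_iu_i^\theta v_i^{1-\theta}$ is at most the $N$th power of the
right side. On the other hand, the product telescopes:
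\[
 \prod_{i=1}^Nu_i^\theta v_i^{1-\theta}
 =\frac{|D|^{2\theta}Z_\eta^{1-\theta}}{e^{\theta\E\ell}(\E Z_\eta)^{1-\theta}}
 \ge\frac{|D|^2}{e^{\theta\E\ell}(\E Z_\eta)^{1-\theta}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Write $\Phi=\Phi(r)$. Take logarithms in
Proposition~\ref{prop:interpolation}, divide by $N$, and let $N\to\infty$
with $\theta,\eta$ fixed. By Proposition~\ref{prop:means},
\[
 \Phi\le C\theta^2+\theta\liminf_N\frac{\E\ell}N+(1-\theta)(\Phi+2\eta).
\]
Let $\eta\to0$, divide by $\theta$, and let $\theta\to0$. This gives
$\liminf_N\E\ell/N\ge\Phi$. In the other direction, Jensen's inequality and
Proposition~\ref{prop:means} give
\[
 \E(\ell/N-\Phi)_+\le N^{-1}\log\bigl(1+e^{-N\Phi}\,\E|D|^2\bigr)
 \longrightarrow0 .
\]
Since $|x|=2x_+-x$, the two bounds imply $\E|\ell/N-\Phi|\to0$, which is
\eqref{eq:goal}. Lemma~\ref{lem:esd} completes the proof.
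\end{proof}

\part{Cyclic full-block bands with discrete entries}

\section{Local block-row estimates and the global limit}

Throughout this part, the hypotheses of Theorem~\ref{thm:discrete} hold and
$W$ is large. The nonzero part of the $k$th block row of $Y$ is the
$W\times3W$ matrix
\[
 R_k=(C_k,\ A_k-zI,\ B_k).
\]
We study the nonnegative martingale
\[
 M_k=\E\bigl[\,|D|^2\mid R_1,\dots,R_k\bigr],\qquad
 M_0=\E|D|^2,\qquad M_m=|D|^2 .
\]

\subsection{Imported inputs}

We use three published estimates. In them, $G$ is an $n\times n$ matrix and
$x$ is a row vector, both with independent entries distributed as $\xi$.
\begin{enumerate}[label=(I\arabic*),leftmargin=2.8em]
\item \emph{Hanson--Wright inequality} \cite[Theorem~1.1]{RV13}. For a real
square matrix $K$ and $u>0$,
\[
 \Pp\{|xKx^{\mathsf T}-\tr K|>u\}
 \le2\exp\bigl(-c\min\{u^2/\|K\|_\HS^2,\ u/\|K\|\}\bigr).
\]
\item \emph{Shifted dense matrices} \cite[Theorem~2.1]{TV08}. There is
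$b<\infty$ such that $\Pp\{\|(G+F)^{-1}\|\ge n^b\}\le Cn^{-2}$ for every
deterministic complex matrix $F$ with $\|F\|\le n^3$.
\item \emph{Unshifted dense matrices} \cite[Theorem~1.2]{RV08}. For $t>0$,
$\Pp\{\|G^{-1}\|\ge\sqrt n/t\}\le Ct+e^{-cn}$.
\end{enumerate}
The inverse of a singular matrix is given infinite norm. If all entries of
$(C_k,A_k,B_k)$ have modulus at most $3^{-1/2}$, then this matrix has
Hilbert--Schmidt norm at most $W$. By the subgaussian tail, this fails with
probability at most $Ce^{-cW}$. Together with (I3), this shows that
\begin{equation}\label{eq:regular}
 \mathcal G_k=\bigl\{\|R_k\|\le2W,\ \|B_k^{-1}\|\le e^W,\
 \|C_k^{-1}\|\le e^W\bigr\}
 \quad\text{has}\quad\Pp(\mathcal G_k^c)\le Ce^{-cW}.
\end{equation}

\subsection{Typical and exceptional steps}

The following two estimates are proved in Section~\ref{sec:technical}.

\begin{proposition}[Typical step]\label{prop:typical}
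For $1\le k\le m$,
\[
 \Pp\bigl\{M_k<\tfrac12e^{-W^{19/20}}M_{k-1}\bigr\}\le CW^{-2}.
\]
\end{proposition}

\begin{proposition}[Worst step]\label{prop:worst}
Let $m\ge5$ and $1\le k\le m-2$. On $\mathcal G_k$, we have
$M_k\ge e^{-CW^2}M_{k-1}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Call $k$ \emph{bad} if the event in Proposition~\ref{prop:typical} occurs.
With probability $1-o(1)$, all of the following hold.
\begin{itemize}[leftmargin=2em]
\item At most $mW^{-3/2}$ indices are bad, by Markov's inequality.
\item Neither $m-1$ nor $m$ is bad.
\item Every $\mathcal G_k$ occurs, by \eqref{eq:regular}. This is the only
use of $W/\log N\to\infty$.
\end{itemize}
On this event, the existence of a bad index forces $m\ge W^{3/2}\ge5$. So
Proposition~\ref{prop:worst} applies to every bad index. Multiplying the
bounds for the $m$ steps gives
\[
 \log|D|^2\ge\log\E|D|^2-m(W^{19/20}+1)-mW^{-3/2}\cdot CW^2
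 =\log\E|D|^2-o(N).
\]
By Markov's inequality, also $\log|D|^2\le\log\E|D|^2+\sqrt N$ with
probability $1-o(1)$. Proposition~\ref{prop:means} now gives \eqref{eq:goal}
in probability, and Lemma~\ref{lem:esd} gives the circular law.
\end{proof}

\section{Proofs of the local estimates}\label{sec:technical}

\subsection{One block row as a dense matrix}

\begin{lemma}\label{lem:dense}
Uniformly over deterministic $Q\in\C^{3W\times W}$, the matrix $T=R_kQ$
satisfies
\[
 \Pp\bigl\{|\det T|^2<e^{-W^{19/20}}\E|\det T|^2\bigr\}\le CW^{-2}.
\]
\end{lemma}

\begin{proof}
If $Q$ has rank less than $W$, the event is empty. Otherwise, replacing $Q$
by $Q(Q^*Q)^{-1/2}$ multiplies $\det T$ by a nonzero constant. We may
therefore assume $Q^*Q=I$.

The rows $t_i=(x_i-ze_{W+i})Q$ of $T$ are independent, where $x_i$ is the
$i$th row of $(C_k,A_k,B_k)$. Let $0\le H\le I$ be deterministic. Then
$K=QHQ^*$ satisfies $0\le K\le I$, $\tr K=\tr H$ and $\|K\|_\HS^2\le W$.
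Apply (I1) to $\Re K$, and the subgaussian Hoeffding inequality to the term
linear in $x_i$. We obtain
\begin{equation}\label{eq:HW}
 \E t_iHt_i^*\ge\frac{\tr H}{3W},\qquad
 \Pp\{|t_iHt_i^*-\E t_iHt_i^*|>W^{-1/4}\}\le Ce^{-c\sqrt W}.
\end{equation}
Put $\eta=W^{-1/16}$. The matrices $H_i$ and $\bar H_i$ of
Lemma~\ref{lem:row} are independent of $t_i$. Outside an event of probability
$CWe^{-c\sqrt W}$, all $2W$ forms $t_iH_it_i^*$ and $t_i\bar H_it_i^*$ are
therefore within $W^{-1/4}$ of their $\E_i$-means. Assume this in Steps 1
and~2.

\emph{Step 1: the regularized determinant.} By \eqref{eq:ratio}, every $v_i$
is at least $1-W^{-1/8}$. Hence
\begin{equation}\label{eq:step1}
 Z_\eta(T)\ge e^{-2W^{7/8}}\E Z_\eta(T)\ge e^{-2W^{7/8}}\E|\det T|^2 .
\end{equation}

\emph{Step 2: counting small singular values.} Let $\sigma_j$ be the singular
values of $T$, and put $\tau=\sum_j\eta^2/(\eta^2+\sigma_j^2)$. Since
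$T_{(i)}^*T_{(i)}\le T^*T$, we have $\tr H_i\ge\tau$. As $\eta^2\ge W^{-1/4}$,
\eqref{eq:HW} gives $\eta^2+t_iH_it_i^*\ge\tau/(3W)$. Summing \eqref{eq:diag}
over $i$ yields $\tau\le3W^2\eta^2/\tau$. Thus $\tau\le2W^{15/16}$.

\emph{Step 3: the least singular value.} Among the $W\times W$ submatrices of
$Q$, choose one, $Q_J$, with the largest $|\det Q_J|$; here $J$ is its set of
rows. Put $P=QQ_J^{-1}$. The rows of $P$ indexed by $J$ form the identity
matrix. By Cramer's rule, all entries of $P$ have modulus at most one, so
$\|Q_J^{-1}\|=\|P\|\le2W$. We can write
\[
 \sqrt{3W}\,R_kP=G+F,
\]
where $G$ consists of the columns of $\sqrt{3W}(C_k,A_k,B_k)$ indexed by $J$,
and $F$ depends only on the other columns. Those columns of $(C_k,A_k,B_k)$
form a matrix of norm at most $W$ with probability $1-Ce^{-cW}$, and then
$\|F\|\le W^3$. Condition on them and apply (I2). Since $T=R_kP\,Q_J$, we get
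$\|T^{-1}\|\le W^C$ with probability $1-CW^{-2}$.

\emph{Step 4: removing the regularization.} For $x\ge0$ we have
$\log(1+x)\le\frac x{1+x}(1+\log(1+x))$, because this is equivalent to
$\log(1+x)\le x$. Taking $x=\eta^2/\sigma_j^2$ and using Steps 2 and~3,
\[
 \log\frac{Z_\eta(T)}{|\det T|^2}=\sum_j\log\Bigl(1+\frac{\eta^2}{\sigma_j^2}\Bigr)
 \le\tau\bigl(1+\log(1+\|T^{-1}\|^2)\bigr)\le CW^{15/16}\log W .
\]
Together with \eqref{eq:step1}, this proves the lemma, since $15/16<19/20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
Fix all block rows of $Y$ except the $k$th. If these $N-W$ rows are linearly
dependent, then $D=0$ for every value of $R_k$. Otherwise, complete a basis
of their common kernel to a basis of $\C^N$. In this basis $Y$ is block
triangular, up to a permutation of rows. So in both cases
$D=\gamma\det(R_kQ)$, with $\gamma\in\C$ and $Q\in\C^{3W\times W}$ not
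depending on $R_k$.

Let $\Delta$ be the mean of $|D|^2$ over $R_k$ alone. Put $w=W^{19/20}$ and
$\mathcal B=\{|D|^2<e^{-w}\Delta\}$. By Lemma~\ref{lem:dense}, $\mathcal B$
has probability at most $CW^{-2}$ given the other block rows. Since $\Delta$
does not involve $R_k$, we have $\E[\Delta\mid R_1,\dots,R_k]=M_{k-1}$. Hence
\[
 M_k\ge e^{-w}(M_{k-1}-\Xi),\qquad
 \Xi:=\E[\Delta\1_{\mathcal B}\mid R_1,\dots,R_k].
\]
Moreover, $\E[\Xi\mid R_1,\dots,R_{k-1}]\le CW^{-2}M_{k-1}$. The conditional
Markov inequality gives $\Pp\{\Xi>M_{k-1}/2\}\le2CW^{-2}$.
\end{proof}

\subsection{Recovering a minor from the next two block rows}

\begin{proof}[Proof of Proposition~\ref{prop:worst}]
Fix all block rows except $k,k+1,k+2$. Let $\E'$ denote the mean over
$R_k,R_{k+1},R_{k+2}$, and $\E''$ the mean over $R_{k+1},R_{k+2}$. We show
that
\begin{equation}\label{eq:local}
 \E''|D|^2\ge e^{-CW^2}\,\E'|D|^2\qquad\text{on }\mathcal G_k .
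\end{equation}
Averaging over $R_{k+3},\dots,R_m$ then proves the proposition.

\emph{Step 1: an upper bound for $\E'|D|^2$.} Let $I$ be the set of the $3W$
rows in these three blocks. They are supported on the five distinct block
columns $k-1,\dots,k+3$, and all other rows vanish on block column $k+1$.
Laplace expansion along $I$ therefore reads
\begin{equation}\label{eq:laplace}
 D=\sum_Jd_J\det Y_{I,J}.
\end{equation}
Here $J$ ranges over the $3W$-subsets of the five block columns that contain
all of block column $k+1$, and the $d_J$ are signed minors of the fixed rows.
The formula remains true if the rows in $I$ are replaced by any rows
supported on the five block columns. Let $J_0$ maximize $|d_J|$. The rows of
$V$ sum to $1+r$, so $\sum_J\per V_{I,J}\le(1+r)^{3W}$. By \eqref{eq:orth},
\begin{equation}\label{eq:upper}
 \E'|D|^2\le(1+r)^{3W}|d_{J_0}|^2 .
\end{equation}

\emph{Step 2: a lower bound for $\E''|D|^2$.} Fix $R_k$ as well, and let $I'$
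be the set of rows in blocks $k+1$ and $k+2$. For a $2W\times N$ matrix $F$,
let $D(F)$ be the determinant of $Y$ with these rows replaced by $F$. If $F$
is supported on block columns $k,\dots,k+3$, then
$D(F)=\sum_{J'}d'_{J'}\det F_{J'}$. Here $J'$ ranges over the $2W$-subsets of
those columns, and the $d'_{J'}$ do not depend on $F$.

Every such $J'$ can be matched to $I'$ inside the band. To see this, list its
columns block by block from $k$ to $k+3$. The first $W$ of them avoid block
$k+3$ and can be given to block row $k+1$. The last $W$ avoid block $k$ and
can be given to block row $k+2$. Thus $\per V_{I',J'}\ge(3W)^{-2W}$. By
Cauchy--Binet, $\sum_{J'}|\det F_{J'}|^2=\det(FF^*)\le\|F\|^{4W}$. Combining
this with \eqref{eq:orth} and the Cauchy--Schwarz inequality gives, for every
nonzero $F$ with the stated support,
\begin{equation}\label{eq:lower}
 \E''|D|^2\ge(3W)^{-2W}\sum_{J'}|d'_{J'}|^2
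 \ge(3W)^{-2W}\|F\|^{-4W}|D(F)|^2 .
\end{equation}

\emph{Step 3: the choice of $F$.} Let $E$ be the $2W\times N$ matrix whose
rows are the coordinate vectors $e_j$, for the indices $j\in J_0$ outside
block column $k+1$. When $E$ is substituted in \eqref{eq:laplace}, only the
term $J=J_0$ survives. Hence $|D(E)|=|d_{J_0}\det B_k|$.

The matrix $E$ may meet block column $k-1$, and we clear that block by a row
operation. Let $E_-$ be that block of $E$, let $Y_k$ be the full $k$th block
row of $Y$, and set
\[
 F=E-E_-C_k^{-1}Y_k .
\]
Then $F$ is supported on block columns $k,\dots,k+3$, and $D(F)=D(E)$. It is
nonzero, because it equals $-E_-C_k^{-1}B_k$ on block column $k+1$, and it
equals $E$ if $E_-=0$. On $\mathcal G_k$ we have $\|F\|\le1+2We^W$ and
$|\det B_k|\ge e^{-W^2}$. So \eqref{eq:lower} gives
$\E''|D|^2\ge e^{-CW^2}|d_{J_0}|^2$. With \eqref{eq:upper}, this proves
\eqref{eq:local}.
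\end{proof}

\end{document}
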